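\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\bb}{\mathbf b}
\newcommand{\ba}{\mathbf a}
\newcommand{\MM}{\mathbf M}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\vs}{{\mathbf s}}
\newcommand{\vt}{{\mathbf t}}
\newcommand{\ii}{{\rm i}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\innerp}[1]{\langle {#1} \rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}


\begin{document}

\title{Phase Retrieval From Few Norms of Affine Measurements}
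\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a real or complex $d$-dimensional signal $\vx$ from $m$ norms $\|A_j\vx+\bb_j\|$, where every $A_j$ has rank at most $r$. For $r=1$, Gao, Sun, Wang and Xu proved that the least possible $m$ is $2d$ over $\R$ and $3d$ over $\C$. We show that the excess of $m$ over the real dimension of the signal decays exponentially in $r$. We construct injective systems with $d+\lceil d/(2^r-1)\rceil$ real or $2d+\lceil 2d/(3^r-1)\rceil$ complex measurements. This disproves the lower bounds $d+\lfloor d/r\rfloor$ and $2d+\lfloor d/r\rfloor$ stated by Huang and Xu. For $r=2$ we prove that the minimal numbers are exactly $\lceil 4d/3\rceil$ and $\lceil 9d/4\rceil$. For every $r$ we prove an exponential lower bound on the excess, with a larger base, and we show that our construction is optimal among all systems that can be solved by successive substitution. In particular, the least rank at which one extra measurement suffices is of order $\log d$. We also show that the number $4d-1$ of generic complex measurements cannot be lowered for any $r$.
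\end{abstract}

\maketitle

\section{Introduction}

\subsection{Phase retrieval}

Let $\H=\R$ or $\C$. In phase retrieval one observes the magnitudes $\abs{\innerp{\ba_j,\vx}}$, $1\le j\le m$, of a signal $\vx\in\H^d$ and wishes to determine $\vx$ up to a unimodular factor. A basic question is how small $m$ can be.

Over $\R$ the answer is $2d-1$, by Balan, Casazza and Edidin \cite{BCE}. Over $\C$, Conca, Edidin, Hering and Vinzant \cite{CEHV} show that $4d-4$ generic vectors suffice, and Li \cite{Li} has recently shown that $4d-5$ generic vectors do not. Special vectors can do slightly better: Vinzant \cite{Vin} finds eleven in $\C^4$, which is optimal by Huang and Kim \cite{HK}. The saving is always small. Even if the squared magnitudes are replaced by arbitrary Hermitian forms, $4d-O(\log d)$ measurements are needed \cite{WX}.

\subsection{Phase retrieval from norms of affine measurements}

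Gao, Sun, Wang and Xu \cite{GSWX} add known shifts and ask for exact recovery of $\vx$ from $\abs{\innerp{\ba_j,\vx}+b_j}$. Their main theorem says that the minimal measurement number is $2d$ for $\R^d$ and $3d$ for $\C^d$.

Huang and Xu \cite{HX} extend the model to measurements that add up several intensities. Given matrices $A_j$ over $\H$ with $d$ columns and vectors $\bb_j$ of matching sizes, write $(\A,\bb)=\{(A_j,\bb_j)\}_{j=1}^m$ and
\[
 f_j(\vx):=\|A_j\vx+\bb_j\|^2,\qquad \MM^2_{\A,\bb}(\vx):=(f_1(\vx),\ldots,f_m(\vx)).
\]
We call $(\A,\bb)$ {\em affine phase retrievable} for $\H^d$ if $\MM^2_{\A,\bb}$ is injective. We say that it has {\em type} $(r_1,\ldots,r_m)$ if $\rank(A_j)\le r_j$ for all $j$, where $r_j\ge0$ are integers. After changing $f_j$ by a constant, one may then take $A_j$ to have $r_j$ rows. For $d,r\ge1$, let $\mm_\H(d,r)$ be the least $m$ for which an affine phase retrievable system of type $(r,\ldots,r)$ exists.

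To treat both fields at once, we put
\[
 c:=\dim_\R\H,\qquad q:=c+1.
\]
Thus $cd$ is the real dimension of the signal, and the theorem of \cite{GSWX} reads $\mm_\H(d,1)=qd$. To our knowledge, the best result for $r\geq2$ is that of \cite{HX}. It is shown there that $cd+\lceil d/r\rceil$ measurements suffice, and it is stated that
\begin{equation}\label{eq:HX}
 \mm_\H(d,r)\ge cd+\lfloor d/r\rfloor .
\end{equation}
This would settle the problem up to one measurement. We shall see that \eqref{eq:HX} is false, and that the true dependence on $r$ is exponential.

\subsection{Our contribution}

Let $\beta$ be the larger root of $(\beta-1)^2=c\beta$. So $\beta=(3+\sqrt5)/2$ for $\H=\R$ and $\beta=2+\sqrt3$ for $\H=\C$. Our main result is
\begin{equation}\label{eq:main}
 \left\lceil\frac{cd}{q\beta^{r-1}-1}\right\rceil\ \le\ \mm_\H(d,r)-cd\ \le\ \left\lceil\frac{cd}{q^{r}-1}\right\rceil
 \qquad\text{for all } d,r\ge1,
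\end{equation}
with equality on the right if $r\le2$ or $q^r\ge cd+1$. The case $r=1$ is the theorem of \cite{GSWX}. The case $r=2$ gives
\[
 \mm_\R(d,2)=\lceil 4d/3\rceil,\qquad \mm_\C(d,2)=\lceil 9d/4\rceil .
\]
Moreover, the least $r$ with $\mm_\H(d,r)=cd+1$ is of order $\log d$, whereas the construction of \cite{HX} needs $r\ge d$. For instance, $2001$ measurements of rank $7$ determine every signal in $\C^{1000}$.

In Section 2 we prove the upper bound, allowing the ranks to differ. An affine phase retrievable system of type $(r_1,\ldots,r_m)$ exists whenever
\begin{equation}\label{eq:kraft}
 \sum_{j=1}^m q^{-r_j}\le m-cd .
\end{equation}
This is Kraft's inequality \cite{Kraft} for a forest of $m-cd$ trees in which each inner node has $q$ children. The construction nests the one-dimensional trilateration used in \cite{GSWX} along such a forest.

In Section 3 we prove the lower bounds. We reduce them to finding many independent members in a family of subspaces. For ranks at most two, the matroid matching theorem of Lov\'asz \cite{Lov} then shows that \eqref{eq:kraft} is necessary. For arbitrary ranks we use a filtration and a greedy selection. We also prove that \eqref{eq:kraft} is necessary, for all ranks, if the system can be solved by successive substitution. This covers all affine phase retrievable systems whose matrices $A_j^*A_j$ commute. We expect \eqref{eq:kraft} to be necessary in general, but we have not proved this. For $3\le r<\log_q(cd+1)$ the two sides of \eqref{eq:main} need not agree.

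In Section 4 we show that higher rank brings no saving for generic measurements. In particular, the bound $4d-1$ of \cite{GSWX} for generic complex measurements is optimal.

\section{Affine Phase Retrieval for Real and Complex Signals}

Unless we say otherwise, subspaces and dimensions are taken over $\H$. A family of subspaces is {\em independent} if its sum is direct; zero subspaces are allowed. We write $E_j\subset\H^d$ for the range of $A_j^*$. With respect to the real inner product $\Re\innerp{\cdot,\cdot}$, the gradient of $f_j$ is $\nabla f_j(\vx)=2A_j^*(A_j\vx+\bb_j)$.

\subsection{Conditions for affine phase retrieval}

We start from a criterion of \cite{GSWX,HX}, whose short proof we recall.

\begin{theorem}\label{th:equiv}
The following are equivalent:
\begin{itemize}
\item[\rm (A)] $(\A,\bb)$ is affine phase retrievable for $\H^d$.
\item[\rm (B)] For each $\vv\in\H^d$, the vectors $\nabla f_j(\vv)$, $1\le j\le m$, span $\H^d$ over $\R$.
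\end{itemize}
\end{theorem}
\begin{proof}
Every pair of distinct points has the form $\vv\pm\vu$ with $\vu\ne0$, and
$f_j(\vv+\vu)-f_j(\vv-\vu)=2\Re\innerp{\nabla f_j(\vv),\vu}$.
\end{proof}

The next lemma gives a necessary condition that involves only the subspaces $E_j$.

\begin{lem}\label{le:nec}
Let $(\A,\bb)$ be affine phase retrievable for $\H^d$. Let $F\subset\H^d$ be a subspace and let $S\subset\{1,\ldots,m\}$. If the subspaces $(E_j+F)/F$, $j\in S$, of $\H^d/F$ are independent, then
\[
 \#S-c\dim F\le m-cd .
\]
\end{lem}
\begin{proof}
Let $P$ be the orthogonal projection onto $F^\perp$. The least squares function $f_j(P\vx)=\|A_jP\vx+\bb_j\|^2$ attains its minimum at some point $\vx_j$. Since $\ker(A_jP)=(PE_j)^\perp$, it is also minimal at every $\vx$ with $\vx-\vx_j\perp PE_j$.

The subspaces $PE_j$, $j\in S$, are independent. So these linear conditions on $\vx$ have a common solution for $j\in S$. At $\vv=P\vx$ we then have $P\nabla f_j(\vv)=0$, that is, $\nabla f_j(\vv)\in F$, for all $j\in S$. The real span of all $m$ gradients at $\vv$ therefore has real dimension at most $c\dim F+m-\#S$. By Theorem \ref{th:equiv}, this dimension is $cd$.
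\end{proof}

\subsection{A construction with few measurements}

We call $(\A,\bb)$ {\em triangular} if there are real linear coordinates $\xi_1,\ldots,\xi_{cd}$ on $\H^d$ such that the real span of $f_1,\ldots,f_m$ contains functions
\begin{equation}\label{eq:tri}
 g_i=\xi_i+p_i(\xi_1,\ldots,\xi_{i-1}),\qquad i=1,\ldots,cd,
\end{equation}
where each $p_i$ is a polynomial of degree at most two. A triangular system is affine phase retrievable, because $\xi_1,\xi_2,\ldots$ can be computed in turn.

Let $(\omega_1,\ldots,\omega_q)$ be $(0,1)$ if $\H=\R$ and $(0,1,\ii)$ if $\H=\C$.

\begin{lem}\label{le:split}
Let $f_1,\ldots,f_m$ be a triangular system on $\H^d$ of type $(r_1,\ldots,r_m)$. Then
\[
 f_1(\vx)+\abs{z+\omega_l}^2\quad(1\le l\le q),\qquad f_2(\vx),\ \ldots,\ f_m(\vx)
\]
is a triangular system in the variable $(z,\vx)\in\H^{d+1}$. Its first $q$ measurements have rank at most $r_1+1$.
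\end{lem}
\begin{proof}
The differences of the first $q$ measurements give $2\Re z+1$ and, if $\H=\C$, also $2\Im z+1$. The span of the new system also contains $f_1(\vx)+\abs z^2$. Hence it contains $g_i(\vx)+\lambda_i\abs z^2$ for suitable $\lambda_i\in\R$. We obtain the form \eqref{eq:tri} by listing the real coordinates of $z$ first. The rank bound holds because one row is added to $A_1$.
\end{proof}

\begin{theorem}\label{th:upper}
Let $m\ge1$ and suppose that $r_1,\ldots,r_m$ satisfy \eqref{eq:kraft}. Then there is a triangular system on $\H^d$ of type $(r_1,\ldots,r_m)$ in which all the matrices $A_j^*A_j$ are diagonal.
\end{theorem}
\begin{proof}
We use induction on $d\geq0$ and merge the $q$ largest ranks, as in Huffman's algorithm \cite{Huf}. Put $k=m-cd$, a positive integer by \eqref{eq:kraft}. For $d=0$, take all $f_j=0$.

Let $d\ge1$, so that $m\ge q$. Assume $r_1\ge\cdots\ge r_m$, and set
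\[
 r=r_q,\qquad N=\sum_{j>q}q^{r-r_j},\qquad L=kq^r-N .
\]
Both $N$ and $L$ are integers. By \eqref{eq:kraft}, $L\ge\sum_{j\le q}q^{r-r_j}>1$. Since $q\equiv1\pmod c$, we also have
\[
 L\equiv k-(m-q)\equiv1\pmod c.
\]
Hence $L\ge c+1=q$. This forces $r\ge1$, because $r=0$ would give $L=k-(m-q)=q-cd<q$.

The list $(r-1,r_{q+1},\ldots,r_m)$ has $m-c$ entries, and
\[
 q^{1-r}+\sum_{j>q}q^{-r_j}=q^{-r}(q+N)\le k=(m-c)-c(d-1).
\]
By induction there is a system of this type on $\H^{d-1}$ with the required properties. Lemma \ref{le:split} turns it into a triangular system on $\H^d$ of type $(r,\ldots,r,r_{q+1},\ldots,r_m)$, and hence of type $(r_1,\ldots,r_m)$. The matrices $A_j^*A_j$ remain diagonal.
\end{proof}

\begin{example}
For $\vx=(x_0,x_1,\ldots,x_q)\in\H^{q+1}$, consider the $q^2$ measurements of rank two
\[
 \abs{x_0+\omega_l}^2+\abs{x_l+\omega_p}^2,\qquad 1\le l,p\le q .
\]
Varying $p$ determines each $x_l$, and varying $l$ then determines $x_0$. So nine measurements suffice for $\C^4$, where \eqref{eq:HX} would require ten. Two copies of the real system give eight measurements for $\R^6$, where \eqref{eq:HX} would require nine.

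The proof of \eqref{eq:HX} in \cite[Sections 3 and 4]{HX} assumes that $\lfloor d/r\rfloor$ of the maps $A_j\vx+\bb_j$ have a common zero. This is true if their rows are linearly independent, but it can fail otherwise. No two of our nine complex maps have a common zero. The constructions of \cite{HX} are not affected.
\end{example}

\section{Minimal Measurement Number}

We now prove the lower bounds.

\begin{theorem}\label{th:lower}
Let $(\A,\bb)$ be affine phase retrievable for $\H^d$ and of type $(r_1,\ldots,r_m)$.
\begin{itemize}
\item[\rm (i)] If all $r_j\le2$, then \eqref{eq:kraft} holds.
\item[\rm (ii)] For arbitrary $r_j$ we have $\sum_{j=1}^m w(r_j)\le m-cd$, where
\begin{equation}\label{eq:w}
 w(0)=1,\qquad w(r)=\frac1{q\beta^{r-1}}\quad(r\ge1).
\end{equation}
\item[\rm (iii)] If $(\A,\bb)$ is triangular, then \eqref{eq:kraft} holds for arbitrary $r_j$.
\end{itemize}
\end{theorem}

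\begin{coro}
The bounds \eqref{eq:main} hold, with equality on the right if $r\le2$ or $q^r\ge cd+1$. For every $r\geq1$, the least size of a triangular system of type $(r,\ldots,r)$ is $cd+\lceil cd/(q^r-1)\rceil$.
\end{coro}
\begin{proof}
For $0<\theta<1$, the inequality $m\theta\le m-cd$ is equivalent to $m-cd\ge cd/(\theta^{-1}-1)$. Apply Theorems \ref{th:upper} and \ref{th:lower} with $\theta=q^{-r}$ and $\theta=w(r)$. If $q^r\ge cd+1$, both sides of \eqref{eq:main} equal $1$.
\end{proof}

\subsection{Reduction to balanced families}

In this subsection $w$ is any decreasing positive function on $\{0,1,\ldots,R\}$ with $w(0)=1$. Consider a finite family of nonzero subspaces $E_j$ of a finite-dimensional space $V$, with $r_j=\dim E_j\le R$. Repetitions are allowed. We call the family {\em $w$-balanced} if
\begin{equation}\label{eq:bal}
 \sum_j\Bigl(w\bigl(r_j-\dim(E_j\cap G)\bigr)-w(r_j)\Bigr)\le c\dim G
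 \quad\text{for all subspaces }G\subset V .
\end{equation}

\begin{lem}\label{le:red}
Suppose that every $w$-balanced family has an independent subfamily with at least $\sum_jw(r_j)$ members. Then every affine phase retrievable system for $\H^d$ of type $(r_1,\ldots,r_m)$, with all $r_j\le R$, satisfies $\sum_jw(r_j)\le m-cd$.
\end{lem}
\begin{proof}
The function
\[
 \Phi(F)=\sum_{j=1}^m w\bigl(\dim((E_j+F)/F)\bigr)-c\dim F
\]
takes finitely many values on the subspaces of $\H^d$. Choose $F$ to maximize it, and let $\bar E_j=(E_j+F)/F$. For $F'\supset F$ and $G=F'/F$ we have
\[
 \dim((E_j+F')/F')=\dim\bar E_j-\dim(\bar E_j\cap G).
\]
Thus the inequalities $\Phi(F')\le\Phi(F)$ say that the nonzero $\bar E_j$ form a $w$-balanced family in $\H^d/F$.

Take the independent subfamily given by the hypothesis, and add all indices with $\bar E_j=0$. Since $w(0)=1$, the resulting index set $S$ has $\#S\ge\sum_{j=1}^m w(\dim\bar E_j)$. Lemma \ref{le:nec} now gives
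\[
 m-cd\ge\#S-c\dim F\ge\Phi(F)\ge\Phi(0)\ge\sum_jw(r_j).\qedhere
\]
\end{proof}

\subsection{Measurements of rank at most two}

We use the following min--max theorem.

\begin{theorem}[Lov\'asz \cite{Lov}]\label{th:lov}
Consider a finite family of two-dimensional subspaces of a finite-dimensional vector space over a field. The largest size of an independent subfamily equals the minimum of
\[
 \dim G+\sum_i\left\lfloor\frac{\dim G_i-\dim G}{2}\right\rfloor ,
\]
taken over all subspaces $G$ and $G_1,G_2,\ldots\supset G$ such that each member of the family either meets $G$ nontrivially or lies in some $G_i$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:lower}\,{\rm (i)}]
We verify the hypothesis of Lemma \ref{le:red} for $R=2$ and $w(r)=q^{-r}$. Condition \eqref{eq:bal} becomes
\begin{equation}\label{eq:bal2}
 \sum_jq^{-r_j}\bigl(q^{\dim(E_j\cap G)}-1\bigr)\le c\dim G .
\end{equation}
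We call $q^{-r_j}$ the weight of $E_j$.

{\em Step 1: removing the members of dimension one.}
If $\dim E_j=1$, replace $V$ by $V\oplus\H$ and replace $E_j$ by $q$ copies of $E_j\oplus\H$. The total weight is unchanged. An independent subfamily of the new family contains at most one of these copies, so it gives an independent subfamily of the old family of the same size.

To check \eqref{eq:bal2}, let $\hat G\subset V\oplus\H$ be a subspace, let $G$ be its projection to $V$, and put $t=\dim(E_j\cap G)\le1$. Each unchanged member satisfies $E_i\cap\hat G\subset E_i\cap G$. If $(0,1)\notin\hat G$, the projection is injective on $\hat G$. So the $q$ copies together contribute at most $q^{-1}(q^t-1)$, the old contribution of $E_j$. If $(0,1)\in\hat G$, then $\hat G=G\oplus\H$ and the copies contribute
\[
 q^{-1}(q^{t+1}-1)=q^{-1}(q^t-1)+cq^{t-1}\le q^{-1}(q^t-1)+c .
\]
In this case the right side of \eqref{eq:bal2} also increases by $c$. So the new family is balanced. By repeating this step we may assume that all $r_j=2$.

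{\em Step 2: all members have dimension two.}
Let $\nu$ be the largest size of an independent subfamily, and let $G,G_1,G_2,\ldots$ attain the minimum in Theorem \ref{th:lov}. We may discard each $G_i$ with $\dim G_i-\dim G\le1$, since every plane in it meets $G$. Put $G'=G+\sum_iG_i$ and $N=\nu-\dim G$. As $n\le3\lfloor n/2\rfloor$ for $n\ge2$, we have $\dim G'\le\dim G+3N$.

Let $K_1$ be the total weight of the members that meet $G$ nontrivially, and let $K_2$ be the total weight of the others. The latter lie in $G'$. Applying \eqref{eq:bal2} to $G$ and to $G'$, and dividing by $c=q-1$, we get
\[
 K_1\le\dim G,\qquad K_1+(q+1)K_2\le\dim G+3N .
\]
Add $q$ times the first inequality to the second. Since $q+1\ge3$,
\[
 (q+1)(K_1+K_2)\le(q+1)\dim G+3N\le(q+1)\nu .
\]
So $\nu$ is at least the total weight, as required.
\end{proof}

\subsection{Measurements of arbitrary rank}

Theorem \ref{th:lower}\,(ii) follows from Lemma \ref{le:red} and the next lemma. The filtration in its proof is of Harder--Narasimhan type \cite{HN}. The greedy step is modelled on the bound of Caro \cite{Caro} and Wei \cite{Wei} for independent sets in graphs.

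\begin{lem}
Let $w$ be given by \eqref{eq:w}. Every $w$-balanced family has an independent subfamily with at least $K:=\sum_jw(r_j)$ members.
\end{lem}
\begin{proof}
We may assume that the family is not empty. Write $w_j=w(r_j)$ and
\[
 \psi(G)=\sum_jw_j\dim(E_j\cap G).
\]

{\em Step 1: a filtration.}
Put $G_0=0$. As long as $G_{a-1}\ne V$, choose $G_a\supsetneq G_{a-1}$ to maximize
\[
 \mu_a=\frac{\psi(G_a)-\psi(G_{a-1})}{\dim G_a-\dim G_{a-1}} .
\]
The maximum exists because $\psi$ takes finitely many values. The process stops at some $G_s=V$. We have $\mu_1\ge\cdots\ge\mu_s\ge0$: if $\mu_{a+1}>\mu_a$, then $G_{a+1}$ would have been a better choice than $G_a$.

Let $V_a=G_a/G_{a-1}$, and let $E_{j,a}$ be the image of $E_j\cap G_a$ in $V_a$. If $U\subset V_a$ is a subspace with preimage $\tilde U\subset G_a$, then
\[
 \dim(E_{j,a}\cap U)=\dim(E_j\cap\tilde U)-\dim(E_j\cap G_{a-1}).
\]
By the choice of $G_a$,
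\begin{equation}\label{eq:slope}
 \sum_jw_j\dim(E_{j,a}\cap U)\le\mu_a\dim U,
\end{equation}
with equality for $U=V_a$. Define
\[
 \pi_j=\sum_a\mu_a\dim E_{j,a},\qquad T=\sum_jw_j\pi_j=\sum_a\mu_a^2\dim V_a .
\]
Each $\pi_j$ is positive, since $E_{j,a}\ne0$ implies $\mu_a>0$.

{\em Step 2: there is an independent subfamily with at least $K^2/T$ members.}
Start with $S=\emptyset$ and go through the indices in order of nondecreasing $\pi_j$. Add $j$ to $S$ if $E_{j,a}\cap\sum_{i\in S}E_{i,a}=0$ for every $a$. At the end, the subspaces $E_{i,a}$, $i\in S$, are independent for each $a$.

It follows that the $E_i$, $i\in S$, are independent. Indeed, suppose that $\sum_{i\in S}\vx_i=0$ with $\vx_i\in E_i$ not all zero. Take the least $a$ for which all $\vx_i$ lie in $G_a$. Their images in $V_a$ give a nontrivial relation among the $E_{i,a}$, a contradiction.

Fix $\tau>0$, and let $U_a$ be the sum of the $E_{i,a}$ over all $i\in S$ with $\pi_i\le\tau$. Every index $j$ with $\pi_j\le\tau$, whether selected or rejected, has $E_{j,a}\cap U_a\ne0$ for some $a$. So \eqref{eq:slope} gives
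\[
 \sum_{j:\ \pi_j\le\tau}w_j\le\sum_a\mu_a\dim U_a=\sum_{i\in S:\ \pi_i\le\tau}\pi_i .
\]
Multiply by $\tau^{-2}$ and integrate over $(0,\infty)$. Together with the Cauchy--Schwarz inequality, this yields
\[
 \#S\ge\sum_j\frac{w_j}{\pi_j}\ge\frac{K^2}{T}.
\]

{\em Step 3: $T\le K$.}
For $1\le i\le r_j$, put
\[
 \gamma_{j,i}=\frac{w(r_j-i)-w(r_j-i+1)}{c\,w_j}>0 .
\]
Let $\mu_{j,i}=\mu_a$, where $a$ is the least index with $\dim(E_j\cap G_a)\ge i$. Then $\pi_j=\sum_i\mu_{j,i}$. Condition \eqref{eq:bal} for $G=G_a$ reads
\[
 \sum_jw_j\sum_{i\le\dim(E_j\cap G_a)}\gamma_{j,i}\le\dim G_a .
\]
Multiply by $\mu_a^2-\mu_{a+1}^2\ge0$, where $\mu_{s+1}=0$, and sum over $a$. Both sides telescope, and we obtain
\[
 \sum_jw_j\sum_i\gamma_{j,i}\,\mu_{j,i}^2\le\sum_a\mu_a^2\dim V_a=T .
\]
Since $2\mu-\gamma\mu^2\le1/\gamma$ for $\gamma>0$, it follows that
\begin{equation}\label{eq:T}
 T=2T-T\le\sum_jw_j\sum_i\bigl(2\mu_{j,i}-\gamma_{j,i}\,\mu_{j,i}^2\bigr)\le\sum_jw_j\sum_{i=1}^{r_j}\frac1{\gamma_{j,i}} .
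\end{equation}
Finally, $(\beta-1)^2=c\beta$ gives, for every $r\ge1$,
\[
 \sum_{l=0}^{r-1}\frac1{w(l)-w(l+1)}=\frac qc+\sum_{l=1}^{r-1}\frac{q\beta^l}{\beta-1}
 =\frac qc+\frac{q(\beta^r-\beta)}{(\beta-1)^2}=\frac{q\beta^{r-1}}{c}=\frac1{c\,w(r)} .
\]
Hence $\sum_i1/\gamma_{j,i}=1$ for every $j$, and \eqref{eq:T} becomes $T\le K$. By Step 2, $\#S\ge K$.
\end{proof}

\subsection{Triangular measurements}

For the last part of Theorem \ref{th:lower} we need a statement that survives both restriction to a subspace and deletion of measurements.

\begin{lem}\label{le:tri}
Let $V$ be a finite-dimensional inner product space over $\H$, and let $\xi_1,\ldots,\xi_n$ be linearly independent real linear functionals on $V$. Let $g_1,\ldots,g_n$ have the form \eqref{eq:tri}, and let $h_1,\ldots,h_k$ be real polynomials of degree at most two in $\xi_1,\ldots,\xi_n$. Suppose that the functions $f_j(\vx)=\|A_j\vx+\bb_j\|^2$ on $V$, with $A_j$ linear over $\H$ of rank $r_j$, satisfy
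\begin{equation}\label{eq:rep}
 f_j={\rm const}+\sum_{i=1}^n\alpha_{ji}\,g_i+\sum_{l=1}^k\eta_{jl}\,h_l,\qquad 1\le j\le m,
\end{equation}
where the coefficient vectors $(\alpha_j,\eta_j)\in\R^{n+k}$ are linearly independent. Then $\sum_jq^{-r_j}\le k$.
\end{lem}
\begin{proof}
We use induction on $\dim V+n+m$. The case $m=0$ is trivial. If $n=0$, then $m\le k$ and the claim is clear.

Otherwise choose $\vu\in V$ with $\xi_n(\vu)=1$ and $\xi_i(\vu)=0$ for $i<n$. Put $Q_j=A_j^*A_j$, and let $t$ be the real dimension of the real span of $Q_1\vu,\ldots,Q_m\vu$. The directional derivative $\partial_\vu g_i$ is $0$ for $i<n$ and $1$ for $i=n$. So the Hessian of every $g_i$ annihilates $\vu$. By \eqref{eq:rep},
\[
 2Q_j\vu=\Lambda\eta_j,\qquad\text{where}\quad \Lambda\eta:=\sum_l\eta_l\,(\nabla^2h_l)\vu\quad(\eta\in\R^k).
\]

{\em Case 1: $t=0$.}
Here every $f_j$ is constant in the direction $\vu$. Put $\sigma_l=\partial_\vu h_l(0)$. Differentiating \eqref{eq:rep} at $0$ gives $\alpha_{jn}=-\sum_l\sigma_l\eta_{jl}$, and so
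\[
 f_j={\rm const}+\sum_{i<n}\alpha_{ji}\,g_i+\sum_l\eta_{jl}(h_l-\sigma_lg_n).
\]
Substitute $\vx-\xi_n(\vx)\vu$ for $\vx$. This leaves $f_j$ and $g_1,\ldots,g_{n-1}$ unchanged, and it turns $h_l-\sigma_lg_n$ into a polynomial in $\xi_1,\ldots,\xi_{n-1}$. The coefficient vectors remain independent after $\alpha_{jn}$ is dropped, because $\alpha_{jn}$ is a linear function of $\eta_j$. The induction hypothesis applies with $n-1$ in place of $n$.

{\em Case 2: $t>0$.}
The set $B=\{j:\ Q_j\vu=0\}$ is a proper subset of $\{1,\ldots,m\}$. For $j\in B$, the vector $\eta_j$ lies in $\ker\Lambda$, whose real dimension is at most $k-t$. Replace $h_1,\ldots,h_k$ by the combinations given by a basis of $\ker\Lambda$. The induction hypothesis for the $f_j$ with $j\in B$ gives
\begin{equation}\label{eq:del}
 \sum_{j\in B}q^{-r_j}\le k-t .
\end{equation}

Next let $V'$ be the orthogonal complement of the $\H$-span of $Q_1\vu,\ldots,Q_m\vu$. It is a proper subspace of real codimension at most $ct$. Restrict all functions to $V'$, and keep those $\xi_i$ that are not linear combinations of earlier ones on $V'$. At least $n-ct$ are kept, and the corresponding $g_i$ still have the form \eqref{eq:tri}. We count the remaining $g_i$ among the $h_l$. This raises $k$ by at most $ct$ and only permutes the entries of the coefficient vectors.

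For $j\notin B$, the nonzero vector $Q_j\vu$ lies in the range of $A_j^*$ and is orthogonal to $V'$. So $A_j$ has rank at most $r_j-1$ on $V'$. The induction hypothesis on $V'$ gives
\begin{equation}\label{eq:con}
 \sum_{j\in B}q^{-r_j}+q\sum_{j\notin B}q^{-r_j}\le k+ct .
\end{equation}
Adding $c$ times \eqref{eq:del} to \eqref{eq:con}, we get $q\sum_jq^{-r_j}\le qk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}\,{\rm (iii)}]
Write $g_i=\sum_j\lambda_{ij}f_j$ for $1\le i\le cd$. The $g_i$ are linearly independent, and hence so are the vectors $(\lambda_{ij})_j\in\R^m$. Complete these to a basis of $\R^m$ by $k=m-cd$ further vectors, and let $h_1,\ldots,h_k$ be the corresponding combinations of the $f_j$. Inverting this change of basis gives \eqref{eq:rep} with independent coefficient vectors. Now apply Lemma \ref{le:tri}.
\end{proof}

The triangular systems include the following natural class.

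\begin{prop}\label{pr:comm}
If $(\A,\bb)$ is affine phase retrievable and the matrices $A_j^*A_j$ commute, then $(\A,\bb)$ is triangular. Consequently, such a system of type $(r_1,\ldots,r_m)$ exists if and only if \eqref{eq:kraft} holds.
\end{prop}
\begin{proof}
Let $\xi_1,\ldots,\xi_{cd}$ be the real coordinates given by a common orthonormal eigenbasis. Then
\[
 \MM^2_{\A,\bb}={\rm const}+\sum_i(\xi_i^2\,\vs_i+2\xi_i\,\vt_i)
\]
for some $\vs_i,\vt_i\in\R^m$. Let $I$ be a nonempty set of indices, and let $U$ be the real span of the $\vs_i$, $i\in I$. We claim that some $\vt_i$, $i\in I$, is not in the span of $U$ and the $\vt_l$, $l\in I\setminus\{i\}$.

Suppose not. Then no coordinate vanishes identically on the real subspace $\{y\in\R^I:\ \sum_ly_l\vt_l\in U\}$. So this subspace contains a vector $y$ with no zero entry. Write $\sum_{l\in I}y_l\vt_l=-\sum_{l\in I}z_l\vs_l$, and take a point with $\xi_l=z_l/y_l$ for $l\in I$. At this point the derivative of $\MM^2_{\A,\bb}$ in the direction $y$ is $2\sum_{l\in I}y_l(\xi_l\vs_l+\vt_l)=0$. This contradicts Theorem \ref{th:equiv}.

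By the claim, there are $i\in I$ and $\lambda\in\R^m$ such that $\lambda$ is orthogonal to $U$ and to all $\vt_l$ with $l\in I\setminus\{i\}$, while $\innerp{\lambda,\vt_i}=1/2$. Thus $\sum_j\lambda_jf_j$ equals $\xi_i$ plus a polynomial in the coordinates outside $I$. Start with all indices in $I$ and remove $i$ at each step. In the order of removal we obtain \eqref{eq:tri}. The last assertion follows from Theorems \ref{th:upper} and \ref{th:lower}\,(iii).
\end{proof}

\section{Generic Measurements}

A generic system is affine phase retrievable if $m\ge2d$ for $\H=\R$, and if $m\ge4d-1$ for $\H=\C$. This is proved in \cite{GSWX} for $r=1$ and in \cite{HX} for all $r$. We show that these numbers are optimal. The real case with $r=1$ is already in \cite{GSWX}. Our proof adapts the implicit function argument used by Li \cite{Li} for linear measurements.

\begin{theorem}
Let $r\ge1$. Suppose that $m\le2d-1$ if $\H=\R$, or that $m\le4d-2$ if $\H=\C$. Then there is a nonempty open set of $(\A,\bb)\in(\H^{r\times d}\times\H^r)^m$ none of which is affine phase retrievable.
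\end{theorem}
\begin{proof}
It suffices to treat the largest value of $m$. We exhibit a system of rank one and two distinct points at which the map
\[
 \Psi(\vx,\vy)=\MM^2_{\A,\bb}(\vx)-\MM^2_{\A,\bb}(\vy)
\]
vanishes and has a surjective real derivative. Pad this system with zero rows. By the implicit function theorem, $\Psi$ then has a zero with $\vx\ne\vy$ for every nearby system.

For $\H=\R$, take the $2d-1$ measurements $x_1^2$, $(x_l+1)^2$ and $(x_1+x_l)^2$, where $2\le l\le d$. Let $\vx=-\vy=(1,0,\ldots,0)$. Then $\Psi(\vx,\vy)=0$. The derivative in the variables $x_1,(x_2,y_2),\ldots,(x_d,y_d)$ is block triangular. Its diagonal blocks are $2$ and $\left(\begin{smallmatrix}2&-2\\2&2\end{smallmatrix}\right)$, so it is invertible.

For $\H=\C$, take the $4d-2$ measurements
\[
 \abs{x_1+b}^2,\qquad \abs{x_1+b+\varepsilon x_l}^2,\qquad b\in\{0,1\},\quad\varepsilon\in\{1,\ii\},\quad2\le l\le d .
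\]
Let $\vx=-\vy=(\ii,0,\ldots,0)$. Again $\Psi(\vx,\vy)=0$, and the derivative in the same variables is block triangular. The first diagonal block is
\[
 u\mapsto\bigl(2\Re((b-\ii)u)\bigr)_{b=0,1},
\]
which is invertible over $\R$. Each of the other diagonal blocks is
\[
 (u,v)\mapsto\Bigl(2\Re\bigl(\varepsilon\,[(b-\ii)u-(b+\ii)v]\bigr)\Bigr)_{b,\varepsilon}.
\]
If this vanishes, then $(b-\ii)u=(b+\ii)v$ for $b=0,1$. These two equations give $u=-v$ and $u=v$, so $u=v=0$. Hence all the blocks are invertible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE}
R. Balan, P. Casazza, D. Edidin, On signal reconstruction without phase, Appl. Comput. Harmon. Anal. 20 (2006) 345--356.

\bibitem{Caro}
Y. Caro, New results on the independence number, Technical report, Tel Aviv University, 1979.

\bibitem{CEHV}
A. Conca, D. Edidin, M. Hering, C. Vinzant, An algebraic characterization of injectivity in phase retrieval, Appl. Comput. Harmon. Anal. 38 (2015) 346--356.

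\bibitem{GSWX}
B. Gao, Q. Sun, Y. Wang, Z. Xu, Phase retrieval from the magnitudes of affine linear measurements, Adv. Appl. Math. 93 (2018) 121--141.

\bibitem{HN}
G. Harder, M.S. Narasimhan, On the cohomology groups of moduli spaces of vector bundles on curves, Math. Ann. 212 (1975) 215--248.

\bibitem{HK}
M. Huang, J. Kim, Phase retrieval in $\C^4$ requires exactly eleven measurements, arXiv:2607.27719, 2026.

\bibitem{HX}
M. Huang, Z. Xu, Phase retrieval from the norms of affine transformations, arXiv:1805.07899, 2018. Our citations refer to the arXiv text.

\bibitem{Huf}
D.A. Huffman, A method for the construction of minimum-redundancy codes, Proc. IRE 40 (1952) 1098--1101.

\bibitem{Kraft}
L.G. Kraft, A device for quantizing, grouping, and coding amplitude-modulated pulses, M.S. thesis, MIT, 1949.

\bibitem{Li}
Z. Li, Resolution of Vinzant's conjecture on phase retrieval injectivity, arXiv:2606.17922, 2026.

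\bibitem{Lov}
L. Lov\'asz, Selecting independent lines from a family of lines in a space, Acta Sci. Math. (Szeged) 42 (1980) 121--131.

\bibitem{Vin}
C. Vinzant, A small frame and a certificate of its injectivity, arXiv:1502.04656, 2015.

\bibitem{WX}
Y. Wang, Z. Xu, Generalized phase retrieval: measurement number, matrix recovery and beyond, Appl. Comput. Harmon. Anal. 47 (2019) 423--446.

\bibitem{Wei}
V.K. Wei, A lower bound on the stability number of a simple graph, Bell Laboratories Technical Memorandum, 1981.

\end{thebibliography}

\end{document}
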